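# Tame modules in four or more parameters have no uniform syzygy bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that every tame module over a poset has a finite resolution by upset modules. He conjectured a Hilbert syzygy theorem for these resolutions: over a real or discrete polyhedral group of rank $n$, the optimal length bound should be $n$. We show that for $n\ge4$, and over every field, there is no bound at all. This applies in particular to $\mathbb R^n$ and $\mathbb Z^n$. For finitely presented modules over $\mathbb R^n$ or $\mathbb Z^n$ with $n\ge2$, we show that the optimal bound is exactly $n-1$.

## 1. Introduction

Fix a field $k$. A *module* over a poset $Q$ is a functor from $Q$ to finite-dimensional $k$-vector spaces. It is *tame*, or *finitely encoded*, if it is a pullback along an order-preserving map from $Q$ to a finite poset.

For a convex set $S\subseteq Q$, let $k[S]$ be the module that is $k$ on $S$, with identity maps there, and zero elsewhere. A *finite upset resolution* of length $\ell$ is an exact sequence
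$$0\to F_\ell\to\dots\to F_0\to M\to0\tag{1}$$
in which each $F_i$ is a finite direct sum of modules $k[U]$ with $U$ an upset. Let $\operatorname{udim}M$ be the least such length. Define $\operatorname{ddim}M$ dually, using coresolutions by downset modules. The *indicator-dimension* of $Q$ is the supremum of these two numbers over all tame modules.

A *real polyhedral group* of rank $n$ is $Q=\mathbb R^n$ ordered by a pointed, full-dimensional polyhedral cone $Q_+$. A *discrete polyhedral group* of rank $n$ is $Q=\mathbb Z^n$ ordered by a finitely generated submonoid $Q_+$ that generates $Q$ and has no nonzero units. Otherwise, $\mathbb R^n$ and $\mathbb Z^n$ carry the coordinatewise order.

**Conjecture** (Miller [M1, Conjecture 14.6]; see also [M3, §13]). *The indicator-dimension of a real or discrete polyhedral group equals its rank.*

Miller adds that the rank might only be an upper bound [M1, Remark 14.7]. Throughout, resolutions have finitely many summands. This is the form in which the problem is posed in [M3, Remark 13.15] and [GM, §1].

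### Previous results

* Every tame module has finite upset and downset resolutions [M2, Theorem 6.12]. The lengths obtained depend on the encoding poset.
* For finitely presented modules over $\mathbb R^n$ or $\mathbb Z^n$, Hilbert's syzygy theorem gives $\operatorname{udim}M\le n$.
* Geist and Miller [GM] proved that the monoid algebra of $\mathbb R^n_+$ has global dimension $n+1$. They also constructed resolutions of length $n$ by possibly infinite sums of orthant ideals. They note that "even in the tame setting no universal bound is known" for finite resolutions, and that their results suggest the bound $n+1$.
* Much is known about *relative* resolutions, which must stay exact under $\operatorname{Hom}(k[S],-)$ for a chosen class of sets $S$ [AENY, AET, BOOS]. Aoki [A] recently computed the interval-relative global dimension of every finite connected poset. Lower bounds for relative resolutions do not transfer to (1). For example, Aoki's invariant is unbounded on two-dimensional grids, where Theorem B below gives $\operatorname{udim}\le1$.

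### New results

An *interval* is a nonempty connected convex set. Call (1) a *scalar interval resolution* if each $F_i$ is a finite sum of interval modules, and each component $k[S]\to k[S']$ of a differential acts by a single scalar on $S\cap S'$. Polyhedral groups are directed, so their nonempty upsets are connected. Hence every finite upset resolution over such a group is a scalar interval resolution.

**Theorem A.** *Let $Q$ be a real or discrete polyhedral group of rank at least $4$. For every $d$ there is a tame $Q$-module all of whose scalar interval resolutions have length at least $d$. Both $\operatorname{udim}$ and $\operatorname{ddim}$ are unbounded on tame $Q$-modules, so the indicator-dimension of $Q$ is infinite.*

This refutes the conjecture, its upper-bound version, and every other bound in terms of the rank. Over $\mathbb R^n$ the examples can be taken constant on half-open unit cubes.

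**Theorem B.** *Let $Q=\mathbb R^n$ or $\mathbb Z^n$ with $n\ge2$. Every finitely presented $Q$-module satisfies $\operatorname{udim}M\le n-1$ and $\operatorname{ddim}M\le n-1$. Some finitely presented module has $\operatorname{udim}M=n-1$.*

### Method

We start from the monotonicity argument of Aoki, Escolar and Tada [AET]. One extends a module from a full subposet by the intermediate extension, resolves it over the large poset, and restricts the resolution back.

By Theorem B, no single finite subposet of $\mathbb R^n$ can give a lower bound above $n-1$ in this way. However, a finite resolution distinguishes only finitely many kinds of points. The following Ramsey theorem lets the argument run as though *every* finite poset were a full subposet of $\mathbb Z^4$.

Let $P$ be a finite poset. A *$P$-labelled poset* is a poset $X$ with an order-preserving map $\lambda:X\to P$. Let $\chi:X\to[c]=\{1,\dots,c\}$ be any colouring. The *type* of $x$ is $(\lambda(x),\chi(x))$. A *section* of $\chi$ is a map $\sigma:P\to[c]$ such that, whenever $p\le q$ in $P$, there are $x\le y$ in $X$ of types $(p,\sigma(p))$ and $(q,\sigma(q))$. The case $p=q$ is included.

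**Theorem C.** *For every nonempty finite poset $P$ and every $c$, there is a finite $P$-labelled full subposet of $\mathbb Z^4$ on which every $c$-colouring has a section. The statement is false with $\mathbb Z^3$ in place of $\mathbb Z^4$.*

## 2. The Ramsey construction

We prove the first assertion of Theorem C. The second is proved in §6. The construction is in the spirit of Tutte's triangle-free graphs of large chromatic number, and of the rectangle construction of Pach and Tardos [PT].

Let $W$ be the set of finite words over a countably infinite alphabet, with the prefix order $\preceq$. This order is the intersection of two lexicographic orders, coming from a linear order on the alphabet and its reverse. Hence every finite subposet of $W\times W$ embeds as a full subposet of $\mathbb Z^4$. We work in $W\times W$ and write its elements as $x=(x_1,x_2)$.

Fix $c$ and induct on $|P|$. For $|P|=1$, take one point. Otherwise let $p$ be maximal in $P$, and let $X\subset W\times W$ satisfy the assertion for $P\setminus\{p\}$.

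Given a colouring $\chi$, let $D_\chi(y)$ be the set of types of elements $\le y$. We construct finite $P$-labelled sets $Y_j\subset W\times W$ with the following property.

> $(*_j)$ If a $c$-colouring $\chi$ of $Y_j$ has no section, then some $y$ with label $p$ has $|D_\chi(y)|\ge j$.

There are only $c|P|$ types, so $Y_{c|P|+1}$ will complete the induction. Let $Y_1$ be one point with label $p$. Suppose $Y=Y_j$ has been constructed.

**Construction of $Y_{j+1}$.** Put $N=c^{|Y|}$. Choose a letter $\sharp$ that occurs in neither $X$ nor $Y$. A *block* is a word $x_1\sharp$ with $x\in X$.

Let $\mathcal R$ be the set of concatenations of fewer than $N$ blocks, including the empty word. Let $\mathcal S$ be the set of concatenations of exactly $N$ blocks. Choose further distinct new letters $\langle r,y\rangle$, called *brackets*, for $(r,y)\in\mathcal R\times Y$.

The set $Y_{j+1}$ consists of the following points, for $s\in\mathcal S$, $r\in\mathcal R$, $x\in X$ and $y\in Y$:
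$$\begin{aligned}
\alpha_s(y)&=(sy_1,\ y_2)&&\text{with label }\lambda(y),\\
\beta_{r,y}(x)&=(rx_1,\ y_2\langle r,y\rangle x_2)&&\text{with label }\lambda(x),\\
z(s,r,x,y)&=(sy_1,\ y_2\langle r,y\rangle x_2)&&\text{with label }p.
\end{aligned}$$
The last point is included only when $\lambda(y)=p$, $\lambda(x)<p$ and $rx_1\sharp\preceq s$. It then lies above both $\alpha_s(y)$ and $\beta_{r,y}(x)$. Each map $\alpha_s$ and each map $\beta_{r,y}$ is an order embedding.

**The labelling preserves order.** Count the letters $\sharp$ in the first coordinate and the brackets in the second.

* An $\alpha$-point has $N$ letters $\sharp$ and no bracket.
* A $\beta$-point has fewer than $N$ letters $\sharp$ and one bracket.
* A $z$-point has $N$ letters $\sharp$ and one bracket.

So the three kinds are disjoint, and a relation between different kinds has a $z$-point on top. Relations between $z$-points respect the labels, since all have label $p$.

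Suppose $\alpha_{s'}(y')$ lies below $\alpha_s(y)$ or $z(s,r,x,y)$. Reading up to the $N$th $\sharp$ gives $s'=s$. Since $y'_2$ contains no bracket, it follows that $y'\le y$.

Suppose $\beta_{r',y'}(x')$ lies below $\beta_{r,y}(x)$ or $z(s,r,x,y)$. The bracket gives $(r',y')=(r,y)$, and then $x'_2\preceq x_2$. Since $x'_1$ contains no $\sharp$, also $x'_1\preceq x_1$. Thus $x'\le x$.

In all cases the labels are in the required order.

**Proof of $(*_{j+1})$.** Let $\chi$ be a colouring of $Y_{j+1}$ with no section. For $r\in\mathcal R\cup\mathcal S$, put
$$\Phi(r)=\{\chi\circ\alpha_s:\ s\in\mathcal S,\ r\preceq s\}.$$
This is a nonempty set of at most $N$ colourings of $Y$. It can only shrink when a block is appended to $r$, and it cannot shrink strictly $N$ times in succession. Hence there is $r\in\mathcal R$ with
$$\Phi(rx_1\sharp)=\Phi(r)\qquad\text{for every }x\in X.\tag{2}$$

Choose $\psi\in\Phi(r)$. It has no section, because $\chi$ has none. By $(*_j)$ there is $y\in Y$ with label $p$ and $|D_\psi(y)|\ge j$.

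The colouring $\chi\circ\beta_{r,y}$ of $X$ has a section $\sigma$ over $P\setminus\{p\}$. If $(q,\sigma(q))\in D_\psi(y)$ held for all $q<p$, then setting $\sigma(p)=\psi(y)$ would give a section of $\chi$. So there is $q<p$ with $(q,\sigma(q))\notin D_\psi(y)$.

Choose $x\in X$ such that $\beta_{r,y}(x)$ has type $(q,\sigma(q))$. By (2) there is $s\in\mathcal S$ with $rx_1\sharp\preceq s$ and $\chi\circ\alpha_s=\psi$. Then $z=z(s,r,x,y)$ belongs to $Y_{j+1}$, has label $p$, and satisfies
$$D_\chi(z)\supseteq D_\psi(y)\sqcup\{(q,\sigma(q))\}.$$
Thus $|D_\chi(z)|\ge j+1$. ∎

## 3. Finite posets that need long resolutions

This section adapts the lower-bound method of Rouquier [R] and Oppermann [O] to local systems on a torus.

For $N\ge2$, let $Z_N=\{0,\dots,2N-1\}$ be the poset in which each even element lies below its two neighbours modulo $2N$. Let $Y=Z_{N_1}\times\dots\times Z_{N_d}$.

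For $y\le z$ in $Y$, define $\omega(y,z)\in\mathbb Z^d$ as follows. Its $i$th entry is $1$ if $(y_i,z_i)=(0,2N_i-1)$, and is $0$ otherwise. No $Z_N$ has a three-element chain, so
$$\omega(x,z)=\omega(x,y)+\omega(y,z)\qquad(x\le y\le z).\tag{3}$$

Let $V$ be a finite-dimensional $k[t_1^{\pm1},\dots,t_d^{\pm1}]$-module. Define a $Y$-module $L(V)$ by placing $V$ at every point and letting the relation $y\le z$ act by $t^{\omega(y,z)}$. The functor $L$ is exact.

**Proposition 1.** *There is a $V$ such that every resolution of $L(V)$ by finite sums of modules $k[S]$, with $S$ convex, has length at least $d$.*

*Proof.* Splitting into connected components, we may assume that the sets $S$ are intervals.

*Step 1: maps from interval modules.* A morphism $k[S]\to L(V)$ is determined by its value at one point of $S$, because the structure maps of $L(V)$ are invertible. If $S$ is not an upset, the morphism vanishes at a point of $S$ lying below a point outside $S$. It is therefore zero.

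If $S$ is an upset, let $\Gamma_S\le\mathbb Z^d$ be the group of signed sums of $\omega$ along closed walks in the comparability graph of $S$. Evaluation at a base point gives, naturally in $V$,
$$\operatorname{Hom}(k[S],L(V))\cong\{v\in V:\ t^hv=v\text{ for all }h\in\Gamma_S\}.\tag{4}$$

*Step 2: the choice of $V$.* For each of the finitely many connected upsets $S$ with $\Gamma_S\ne0$, choose $0\ne h_S\in\Gamma_S$. Choose distinct primes $\ell_1,\dots,\ell_d$, different from $\operatorname{char}k$ and larger than the absolute values of all entries of all $h_S$. Put
$$f_i=1+t_i+\dots+t_i^{\ell_i-1},\qquad V_i=k[t_i]/(f_i),\qquad V_i'=k[t_i]/(f_i^2).$$
The operator $t_i$ is invertible on both modules, and
$$0\to V_i\xrightarrow{\,f_i\,}V_i'\to V_i\to0\tag{5}$$
is exact and does not split.

Let $V=\bigotimes_iV_i$, and let $D_\bullet$ be the tensor product of the two-term complexes $V_i\to V'_i$. Then $D_\bullet\to V$ is a resolution of length $d$ with $D_d=V$. Put $E_\bullet=L(D_\bullet)$.

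We claim that $E_\bullet\to L(V)\to0$ stays exact under $\operatorname{Hom}(k[S],-)$ for every interval $S$. By Step 1 this is clear if $S$ is not an upset, or if $\Gamma_S=0$.

In the remaining case, put $h=h_S$. The eigenvalues of $t^h$ on $V$ and on each $D_j$ have the form $\prod_i\zeta_i^{h_i}$, where $\zeta_i\in\bar k$ has order $\ell_i$. Such a product has order $\prod_{h_i\ne0}\ell_i>1$. By (4), all the Hom spaces vanish. This proves the claim.

*Step 3: a nonzero class in degree $d$.* Over a single poset $Z_N$, the functor $L$ is fully faithful. Indeed, the untwisted edges force all components of a morphism to agree, and the twisted edge forces them to commute with $t$. So (5) remains nonsplit after applying $L$.

The incidence algebra of $Z_{N_i}$ is the path algebra of an acyclic quiver. Thus $L(V_i)$ has a projective resolution $\Pi^i_\bullet$ of length one. Lift the identity to a chain map $\varphi^i$ from $\Pi^i_\bullet$ to the complex $L(V_i)\to L(V_i')$. Its component $\varphi^i_1$ represents a nonzero class in $H^1\operatorname{Hom}(\Pi^i_\bullet,L(V_i))$.

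External tensor products give a projective resolution $\Pi_\bullet$ of $L(V)$ and a chain map $\varphi:\Pi_\bullet\to E_\bullet$ over the identity. By the Künneth formula, $\varphi_d=\bigotimes_i\varphi_1^i$ is not a coboundary in $\operatorname{Hom}(\Pi_\bullet,L(V))$.

*Step 4: conclusion.* Suppose $G_\bullet\to L(V)$ is a resolution by sums of interval modules with $G_d=0$. The identity lifts to $\Pi_\bullet\to G_\bullet$ by projectivity, and to $G_\bullet\to E_\bullet$ by Step 2. The composite vanishes in degree $d$ and is homotopic to $\varphi$. Since $E_{d+1}=0$, this makes $\varphi_d$ a coboundary, contradicting Step 3. ∎

A *subspace module* is a submodule of a constant module $k^r$.

**Corollary 2.** *For every $d$ there are a finite poset $P$ and a subspace module $H$ over $P$ with no resolution of length less than $d$ by finite sums of modules $k[S]$, $S$ convex.*

*Proof.* Apply Proposition 1 with $d+1$ factors, and let $H$ be the kernel of a projective cover of $L(V)$. Projective modules are sums of principal upset modules, so $H$ is a subspace module. A resolution of $H$ of length $\ell$ gives one of $L(V)$ of length $\ell+1$. ∎

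## 4. Monotonicity and the proof of Theorem A

Let $X$ be a full subposet of a poset $Q$, and let $K\subseteq k^r$ be a subspace module over $X$. Define a subspace module over $Q$ by
$$(\Theta K)_g=\sum_{x\in X,\ x\le g}K_x\ \subseteq k^r.$$
Its restriction to $X$ is $K$. This is the intermediate extension used in [AET]. Indeed, after adjoining a common greatest element carrying $k^r$, it is the image of the canonical map from the left Kan extension to the right Kan extension.

The next proposition extends the monotonicity argument from full subposets to labelled ones.

**Proposition 3.** *Let $P$ be finite. Let $(X,\lambda)$ be a $P$-labelled full subposet of $Q$ on which every finite colouring has a section. Let $H\subseteq k^r$ be a subspace module over $P$, and put $M=\Theta(\lambda^*H)$. Then $M$ is tame. If $M$ has a scalar interval resolution of length $\ell$, then $H$ has a resolution of length at most $\ell$ by finite sums of modules $k[S]$ with $S$ convex.*

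*Proof.* Each $M_g$ is a sum of some of the finitely many subspaces $H_p$. So $g\mapsto M_g$ is an order-preserving map to a finite poset of subspaces, and it encodes $M$.

Let $F_\bullet\to M$ be a scalar interval resolution, with summands $k[S_j]$ indexed by a finite set $J$. Since $S_j$ is connected and $M$ is a subspace module, the augmentation on each summand of $F_0$ is given by a single vector of $k^r$.

Write ${\uparrow}S$ and ${\downarrow}S$ for the upset and the downset generated by $S$. Colour $x\in X$ by
$$\chi(x)=\big(\{j:x\in{\uparrow}S_j\},\ \{j:x\in{\downarrow}S_j\}\big).$$
Since $S_j={\uparrow}S_j\cap{\downarrow}S_j$, the colour determines which $S_j$ contain $x$. The differentials and the augmentation are given by fixed scalars and vectors, and $M_x=H_{\lambda(x)}$. Therefore:

1. the augmented complex of vector spaces $(F_\bullet)_x\to M_x$ depends only on the type of $x$;
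2. for $x\le y$, the structure map between these complexes depends only on the types of $x$ and $y$.

Take a section, and write it as $\sigma(p)=(A_p,B_p)$. If $p\le q$, the witnesses $x\le y$ show that $A_p\subseteq A_q$ and $B_p\supseteq B_q$. Hence
$$S_j'=\{p\in P:\ j\in A_p\cap B_p\}$$
is the intersection of an upset and a downset, so it is convex.

Replace each $k[S_j]$ by $k[S'_j]$, and keep the same scalars and augmentation vectors. At $p$ we obtain the exact complex of (1) attached to the type $(p,\sigma(p))$, which ends in $H_p$. For $p\le q$, the naturality squares are those of the witnesses $x\le y$, so they commute. This is the required resolution of $H$. ∎

**Lemma 4.** *Let $Q$ be a real or discrete polyhedral group of rank at least $4$. Every countable disjoint union of finite full subposets of $\mathbb Z^4$ embeds as a full subposet of $Q$.*

*Proof.* The real cone $C$ spanned by $Q_+$ is pointed and polyhedral, and each of its faces is generated by elements of $Q_+$. Choose faces $0=C_0\subset C_1\subset\dots\subset C_4$ with $\dim C_i=i$.

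For $1\le i\le4$, choose $v_i\in Q_+\cap(C_i\setminus C_{i-1})$. Choose a linear functional $\mu_i$ that is nonnegative on $C$, vanishes on $C_{i-1}$, and has $\mu_i(v_i)=1$.

For a positive integer $B$, the map $\phi(x)=\sum_jB^{4-j}x_jv_j$ from $\mathbb Z^4$ to $Q$ preserves order. On a fixed finite subset of $\mathbb Z^4$ we have
$$\mu_i\big(\phi(y)-\phi(x)\big)=B^{4-i}\big(y_i-x_i+O(1/B)\big).$$
For large $B$ this is negative whenever $y_i<x_i$. So $\phi$ is an order embedding on that subset.

Put $w=mv_1-v_2$, with $m$ a large integer, so that $\mu_1(w)>0>\mu_2(w)$. Translating a finite set by a large multiple of $w$ makes all its points incomparable with all points of any given finite set. We can therefore place the finite posets one after another. ∎

**Proof of Theorem A.** Take $P$ and $H$ from Corollary 2. For each $c$, take a $P$-labelled poset $X_c$ from §2. By Lemma 4, embed $X=\bigsqcup_cX_c$ as a full subposet of $Q$.

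Every $c$-colouring of $X$ has a section, already on $X_c$. By Proposition 3, the module $M=\Theta(\lambda^*H)$ is tame and has no scalar interval resolution of length less than $d$. In particular, $\operatorname{udim}M\ge d$.

The duality $(M^\vee)_g=(M_{-g})^*$ is exact, preserves tameness, and exchanges upset and downset modules. Hence $\operatorname{ddim}M^\vee\ge d$. ∎

For $Q=\mathbb R^n$ we may take $X\subset\mathbb Z^n$. Then $M_g=M_{\lfloor g\rfloor}$, so $M$ is constant on half-open unit cubes.

## 5. Proof of Theorem B

### The upper bound

A finitely presented module is a pullback from a product of $n$ finite chains, and so is its dual. Pullback is exact and preserves upset modules. It therefore suffices to prove $\operatorname{udim}M\le n-1$ over $G=[m]\times G'$, where $G'$ is a product of $n-1$ finite chains.

For $1\le a<b\le m+1$ and $q\in G'$, define
$$R=k\big[[a,b)\times{\uparrow}q\big],\qquad I_b=k\big[[b,m]\times G'\big],\qquad U=k\big[([a,b)\times{\uparrow}q)\cup([b,m]\times G')\big],$$
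where $I_{m+1}=0$. Call $R$ a *strip*. The modules $I_b$ and $U$ are upset modules, and there is an exact sequence
$$0\to I_b\to U\to R\to0.\tag{6}$$
Call a module *torsion-free* if all its structure maps are injective.

**(a) If $K$ is torsion-free, then $\operatorname{Ext}^1(K,I_b)=0$.**

Let $0\to I_b\to E\to K\to0$ be exact, with $2\le b\le m$. Then $E$ is torsion-free. Let $\top$ be the greatest element of $G'$, and regard every $E_g$ as a subspace of $E_{(m,\top)}$.

The subspace $E_{(b-1,\top)}$ injects into $K_{(m,\top)}$, so it meets the line $(I_b)_{(m,\top)}$ trivially. Choose a linear projection onto this line that kills $E_{(b-1,\top)}$. It defines a retraction $E\to I_b$.

**(b) Every $M$ has a resolution $0\to R_{n-1}\to\dots\to R_0\to M\to0$ by finite sums of strips.**

The incidence algebra of a finite chain is a path algebra, so it has a projective bimodule resolution of length at most one. Tensoring $n-1$ of these gives a projective bimodule resolution of the incidence algebra $\Lambda$ of $G'$, of length at most $n-1$.

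This resolution splits on each side. Tensoring it with $M$ over $\Lambda$ therefore gives a resolution of $M$. Its terms are sums of external products $M(-,q')\boxtimes k[{\uparrow}q]$. Each $M(-,q')$ is a sum of interval modules over $[m]$, which proves (b).

**Replacing strips by upsets.** Break the resolution in (b) into exact sequences $0\to N_{j+1}\to R_j\to N_j\to0$, with $N_0=M$ and $N_n=0$. Summing copies of (6) gives exact sequences $0\to J_j\to U_j\to R_j\to0$.

Put $K_0=M$, $J_{-1}=0$ and $K_{j+1}=\ker(U_j\to N_j)$. For $0\le j\le n$ there is an exact sequence
$$0\to J_{j-1}\to K_j\to N_j\to0.$$
For $j\le n-1$, the map $U_j\to N_j$ lifts to $K_j$ by (a). This gives exact sequences
$$0\to K_{j+1}\to U_j\oplus J_{j-1}\to K_j\to0.\tag{7}$$

Now $K_n=J_{n-1}$. Since $n\ge2$, the module $K_{n-1}\subseteq U_{n-2}$ is torsion-free. By (a), the sequence (7) splits for $j=n-1$.

Nonzero upset modules over $G$ are indecomposable. By the Krull–Schmidt theorem, $K_{n-1}$ is therefore a sum of upset modules. Splicing the sequences (7) for $j\le n-2$ gives an upset resolution of length at most $n-1$.

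### The lower bound

Put $d=n-1$. We map a poset $Y=Z_N^{\,d-1}\times Z_2$ into $\mathbb R^n$ in such a way that $\omega$ extends to the order induced on the image.

Give $T=(\mathbb R/\mathbb Z)^{d-1}$ the sup metric, and give $A=\{v\in\mathbb R^n:\sum v_i=0\}\cong\mathbb R^d$ the sup norm. Repeated use of the embedding $(\mathbb R/\mathbb Z)\times\mathbb R\hookrightarrow\mathbb R^2$ gives a continuous injection $e:T\times[-1,1]\to A$. By compactness we can choose, in this order:

1. $h>0$ such that $\|e(\theta,u)-e(\theta',u')\|\le2nh$ implies $\operatorname{dist}(\theta,\theta')<1/3$;
2. $\delta\in(0,1]$ such that $\|e(\theta,\delta)-e(\theta,-\delta)\|\le h$ for all $\theta$;
3. $\varepsilon>0$ such that $n\varepsilon<h$ and $n^2\varepsilon<\operatorname{dist}\big(e(T\times\{\delta\}),e(T\times\{-\delta\})\big)$;
4. $N\ge2$ such that $\operatorname{dist}(\theta,\theta')\le1/(2N)$ implies $\|e(\theta,u)-e(\theta',u)\|\le\varepsilon$ for all $u$.

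For $y\in Y$, put $\theta(y)=(y_1,\dots,y_{d-1})/(2N)$. Put $u(y)=\delta$ if $y_d\in\{0,1\}$, and $u(y)=-\delta$ otherwise. Define
$$\eta(y)=h\cdot[y_d\text{ odd}]+\varepsilon\cdot\#\{i<d:y_i\text{ odd}\},\qquad f(y)=e(\theta(y),u(y))+\eta(y)(1,\dots,1).$$
The map $f$ is injective, because $f(y)$ determines $\theta(y)$, $u(y)$ and $\eta(y)$. Choices 2 and 4 show that $f(y)\le f(z)$ whenever $z$ covers $y$. So $f$ preserves order.

Conversely, suppose $f(y)\le f(z)$. Write $f(z)-f(y)=v+\tau(1,\dots,1)$ with $v\in A$. Then $0\le\tau<2h$ and $\|v\|\le n\tau$. By choice 1,
$$\operatorname{dist}(\theta(y),\theta(z))<1/3.\tag{8}$$
Since $\tau\ge0$, we cannot have $y_d$ odd and $z_d$ even. If $y_d$ and $z_d$ have equal parity, then $\tau\le n\varepsilon$, and choice 3 forces $y_d=z_d$. In every case, $y_d\le z_d$ in $Z_2$.

For such pairs $y,z$, define the last entry of $\omega(y,z)$ as in §3. For $i<d$, let its $i$th entry be the integer nearest to $(z_i-y_i)/(2N)$. This agrees with §3 when $y\le z$ in $Y$.

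The identity (3) holds for chains in $f(Y)$. In the last entry this follows from the relation $y_d\le z_d$ just proved. In the other entries, (8) shows that the discrepancy is an integer of absolute value less than $1$.

Thus the module $L(V)$ of Proposition 1 is the pullback of a module $L'$ over the full subposet $f(Y)\subset\mathbb R^n$. Replacing coordinates by their ranks, we may assume $f(Y)\subset\mathbb Z^n$.

The left Kan extension $M$ of $L'$ to $Q$ is finitely presented and restricts to $L'$. Every finite upset resolution of $M$ pulls back along $f$ to one of $L(V)$. Proposition 1 gives $\operatorname{udim}M\ge d=n-1$. ∎

## 6. Four coordinates are necessary in Theorem C

We use Schnyder's theorem [S]: a finite graph is planar if and only if its vertex–edge incidence poset embeds in a product of three chains.

Let $P$ be the incidence poset of the complete graph on $12$ vertices. Let $X\subset\mathbb Z^3$ be finite and $P$-labelled. Breaking ties with a linear extension of $X$, we may assume that distinct points differ in every coordinate.

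Let $A$ be the set of points labelled by vertices. Call two points of $A$ with labels $i\ne j$ *linked* if they have a common upper bound labelled $\{i,j\}$.

**Claim.** *Every nonempty $A'\subseteq A$ contains a point whose linked points in $A'$ carry at most five labels.*

*Proof.* Let $B$ be the set of minimal elements of $A'$. Join distinct $u,v\in B$ by an edge if no third point of $B$ lies below $u\vee v$. The points of $B$ and these joins realize the incidence poset of the resulting graph in $\mathbb Z^3$. So the graph is planar.

The vertices below any given point $z$ span a connected subgraph. Indeed, if a third vertex $w$ lies below $u\vee v$, then $u\vee w$ and $w\vee v$ are both strictly smaller than $u\vee v$. Induction on the join gives a path from $u$ to $v$ below $u\vee v$.

Contract each maximal connected set of equally labelled vertices. By planarity, some resulting class has at most five neighbouring classes. Take $x$ in that class, with label $i$.

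Suppose $x$ is linked, through an upper bound $z$, to a point of $A'$ with label $j$. Then the vertices below $z$ carry exactly the labels $i$ and $j$. By connectedness, the class of $x$ has a neighbour with label $j$. This proves the claim. ∎

Remove the points of $A$ one at a time, using the claim. Colour each point by the set of at most five labels of its linked points that remain when it is removed. Colour each point of $X\setminus A$ by the set of types of the points of $A$ below it. The number of colours is bounded independently of $X$.

Suppose this colouring has a section $\sigma$, and let $i\ne j$ be vertices. The set $\sigma(\{i,j\})$ contains both $(i,\sigma(i))$ and $(j,\sigma(j))$. So there are linked points of these two types. Considering the one removed first gives $j\in\sigma(i)$ or $i\in\sigma(j)$. Summing over all pairs gives $66=\binom{12}2\le12\cdot5=60$, a contradiction. This completes the proof of Theorem C. ∎

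## 7. What remains open

We do not determine the indicator-dimension of $\mathbb R^2$ or $\mathbb R^3$ for arbitrary tame modules. Nor do we treat the subclass of semialgebraic modules. Miller asks for an $\mathbb R^2$-module of indicator-dimension at least $2$ [M1, Remark 14.7]. Theorem B shows that no finitely presented module is an example.
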